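# Exactly classical wave functions for time dependent solutions in string theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider FRW models of any dimension and spatial curvature whose scalar fields take values in a symmetric space. This class contains the toroidal string compactifications and the S-branes with flat worldvolume. We determine when every classical solution with moving scalars is a Bohmian trajectory of a Wheeler-DeWitt wave function with identically vanishing quantum potential. This happens if and only if the target has no compact factor and either its rank is at least two or the factor ordering constant takes one particular value. The wave functions are elementary, and their linear combinations approximate every smooth solution of the Wheeler-DeWitt equation.

## I. Introduction

Many time dependent backgrounds of string theory reduce to a Friedmann-Robertson-Walker (FRW) universe filled with massless scalars. This is true of toroidal compactifications, and also of the S-branes [1] once they are reduced along their worldvolume. The scalars then follow a geodesic of a symmetric space, and the classical solutions are well understood [2]. The Wheeler-DeWitt (WDW) equation has been solved for diagonal brane configurations that reduce to Liouville or Toda systems [3,4].

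A further question is how to recover the classical evolution from a wave function that contains no time. In the ontological interpretation [5], the phase of the wave function defines trajectories. These differ from the classical ones because of the quantum potential, even for one or two free scalars [6]. Martínez-Prieto, Obregón and Socorro [7] studied a four-dimensional string model with a dilaton and one modulus. They solved its WDW equation with Bessel functions, and obtained the classical trajectories from a separate wave function, valid in the WKB approximation. They proposed to extend the procedure to S-branes.

Wave functions with no quantum potential are known in small minisuperspaces. John [8] found one with the scale factor as the only variable. Mostafazadeh [9] treated the closed universe with one scalar. Maki, Lin and Kohri [10] classified the flat one-field models that have a solution with $|\Psi|=1$, and found the potential to be tied to the factor ordering. Plane waves give further examples whenever the model can be mapped to a free particle in a wedge of Minkowski space. Such maps are known for one scalar [11] and for a real hyperbolic target of suitable radius [12]. The same exponential kernel appears in the quantum Bäcklund transformation of Liouville theory [13].

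Our aim is to decide, for every symmetric target, when the passage from the wave function to the classical solutions can be made with no approximation. The construction combines the two-dimensional plane waves just mentioned with Helgason's horospherical waves [14], and uses a second flat direction of the target to absorb the ordering ambiguity. We prove that these wave functions are complete. We also prove that no other wave function succeeds where this construction fails. To our knowledge, this classification and the completeness result are new.

In $D=d+1\ge3$ dimensions we take the Einstein frame action

$$
I=\int d^Dx\,\sqrt{-g_D}\left[\mathcal R-\frac{d}{d-1}\,\gamma_{ij}(\varphi)\,\partial\varphi^i\cdot\partial\varphi^j\right]. \tag{1}
$$

The target $(M,\gamma)$ is a simply connected Riemannian symmetric space of dimension $n\geq1$. The numerical factor only fixes the normalization of $\gamma$. The scalars depend on time alone, and

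$$
ds^2=-N^2dt^2+A^2(t)\,d\Sigma_k^2,\qquad k=0,\pm1 . \tag{2}
$$

The model of Ref. [7] belongs to this class. With $\Phi=2\phi+3\sigma$, its string frame Lagrangian is $e^{-\Phi}[\mathcal R+(\partial\Phi)^2-3(\partial\sigma)^2-\tfrac12F^2e^{6\sigma}]$. Here $F=H_{456}$ is the internal flux, which is set to zero in that paper. In the Einstein frame the Lagrangian becomes

$$
\mathcal R-\tfrac12(\partial\Phi)^2-3(\partial\sigma)^2-\tfrac12F^2e^{\Phi+6\sigma}, \tag{3}
$$

so $F=0$ gives (1) with $M=\mathbb R^2$. The reduced action printed in Ref. [7] has $\tfrac52\dot\Phi^2-3\dot\sigma^2$ in place of $\tfrac12\dot\Phi^2+3\dot\sigma^2$. That would make $\sigma$ a ghost, and we use (3).

Section II gives the WDW equation and the precise statement of the result. In Sec. III we construct the wave functions and prove their completeness, and in Sec. IV we obtain the classical solutions from them. Section V proves the converse. String models and S-branes are treated in Sec. VI, and Sec. VII contains some remarks.

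## II. The Hamiltonian

Define $x=(d-1)\ln A$ and $\mathcal N=(d-1)NA^{-d}$. Up to a total derivative and a constant factor, (1) gives the Lagrangian

$$
L=\frac{-\dot x^2+|\dot\varphi|^2}{2\mathcal N}+\frac{\mathcal N}{2}\,k\,e^{2x}.
$$

The constant factor, which is $2d$ times the comoving volume, will be absorbed in $\hbar$. Varying $\mathcal N$ yields the constraint

$$
\Pi_x^2-|\Pi_\varphi|^2+ke^{2x}=0 . \tag{4}
$$

From now on $\mathcal N=1$. Then $\varphi(t)$ is a geodesic of $M$ and $\ddot x=-ke^{2x}$. We call a classical solution *rolling* if $\dot\varphi\neq0$.

We quantize with the ordering $\Pi_A^2\to-\hbar^2A^{-B}\partial_AA^B\partial_A$ of Refs. [7,15]. We also allow a coupling $\xi$ to the constant scalar curvature $\mathcal R_M$ of the target. If $\Delta$ is the Laplacian of $M$, the WDW equation reads

$$
\hbar^2\left(\partial_x^2+2b\,\partial_x-\Delta+\xi\mathcal R_M\right)\Psi=ke^{2x}\Psi,\qquad b=\frac{B-1}{2(d-1)} .
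$$

The substitution $\Psi=e^{-bx}\psi$ leaves the phase unchanged and gives

$$
\hbar^2(\Box-\mu)\psi=ke^{2x}\psi,\qquad \Box=\partial_x^2-\Delta,\qquad \mu=b^2-\xi\mathcal R_M . \tag{5}
$$

The ordering thus enters through one real constant $\mu$.

Write $\langle df,dg\rangle=\partial_xf\,\partial_xg-\nabla f\cdot\nabla g$. For $\psi=We^{iS/\hbar}$, Eq. (5) becomes

$$
\hbar^2(\Box-\mu)W+i\hbar\left(2\langle dS,dW\rangle+W\Box S\right)-\left(\langle dS,dS\rangle+ke^{2x}\right)W=0. \tag{6}
$$

When $W$ and $S$ are real, the Bohmian trajectories are defined by

$$
\dot x=-\partial_xS,\qquad \dot\varphi=\nabla S . \tag{7}
$$

They satisfy the classical equations, including (4), throughout a region precisely when the quantum potential $\hbar^2(\Box-\mu)W/W$ vanishes there. We therefore call $\psi$ an *exact wave* if $W$ and $S$ are smooth, real and satisfy

$$
\langle dS,dS\rangle=-ke^{2x},\qquad 2\langle dS,dW\rangle+W\Box S=0,\qquad(\Box-\mu)W=0 . \tag{8}
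$$

These equations do not contain $\hbar$. An exact wave *guides* a classical solution if it is defined on a neighbourhood of the whole trajectory, and both $W\ne0$ and (7) hold along it.

Recall that the rank of $M$ is the dimension of its maximal flat totally geodesic subspaces. If $M$ has no compact factor, let $\rho$ be half the sum of its positive restricted roots, counted with multiplicity. For a flat target $\rho=0$.

**Theorem.** *Fix $d\ge2$, $k\in\{0,\pm1\}$, $\mu\in\mathbb R$ and $\hbar>0$. Every rolling solution is guided by an exact wave if and only if $M$ has no compact factor and*

$$
\operatorname{rank}M\geq2\qquad\text{or}\qquad\mu=|\rho|^2 . \tag{9}
$$

*In that case the waves can be chosen among the elementary functions (12), which are defined on all of $\mathbb R\times M$. Every smooth solution of (5) on $\mathbb R\times M$ is then a limit of finite linear combinations of these functions, uniformly with all derivatives on compact sets.*

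## III. Quantum solutions

In this section and the next, $M$ has no compact factor and (9) holds. Write $M=G/K$, where $G$ is the product of a translation group and a semisimple group, and let $o$ be the origin. By the Iwasawa decomposition, each point has the form $\varphi=\mathsf n\,e^{H(\varphi)}o$. Here $\mathsf n$ lies in the nilpotent subgroup $\mathsf N$, and $H(\varphi)$ lies in a Euclidean space $\mathfrak a$ whose dimension is the rank. In supergravity language, the components of $H$ are the dilatons and $\mathsf n$ contains the axions.

We use three standard facts [14], which extend directly to the Euclidean factor.

1. For any smooth function $f$ on $\mathfrak a$,
$$
\Delta\left[e^{\rho\cdot H}f(H)\right]=e^{\rho\cdot H}\left(\Delta_{\mathfrak a}-|\rho|^2\right)f(H). \tag{10}
$$
In particular, orthonormal components of $H$ have orthonormal gradients.
2. An element of $G$ maps any given unit speed geodesic to $s\mapsto e^{su}o$, for some unit vector $u\in\mathfrak a$.
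3. A compactly supported distribution on $M$ vanishes if it annihilates $e^{(\rho+i\lambda)\cdot H(g\varphi)}$ for all $\lambda\in\mathfrak a$ and $g\in G$. This is the injectivity of the Helgason Fourier transform. The case of distributions follows from the smooth case by convolution over $G$.

Set $\delta=\mu-|\rho|^2$. Choose $g\in G$ and orthonormal vectors $u,v\in\mathfrak a$, and define

$$
h=u\cdot H(g\varphi),\qquad y=v\cdot H(g\varphi).
$$

Let $\chi$ be a real solution of $\chi''+\delta\chi=0$. In rank one there is no vector $v$, but then $\delta=0$ by (9), and we put $\chi=1$.

Now take $\psi=e^{\rho\cdot H(g\varphi)}\chi(y)f(x,h)$. By (10), the factor $\chi$ cancels the constant $\delta$, and (5) reduces to $\hbar^2(\partial_x^2-\partial_h^2)f=ke^{2x}f$. In the variables $U=e^{x+h}$ and $V=e^{x-h}$ this is

$$
4\hbar^2\,\partial_U\partial_Vf=kf,\qquad U,V>0 . \tag{11}
$$

The plane waves $\exp[i(\alpha U-kV/\alpha)/2\hbar]$ solve (11) for every real $\alpha\ne0$. We obtain the solutions

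$$
\boxed{\ \psi=e^{\rho\cdot H(g\varphi)}\,\chi(y)\,e^{iS/\hbar},\qquad S=\tfrac12A^{d-1}\left(\alpha e^{h}-\frac{k}{\alpha}\,e^{-h}\right).\ } \tag{12}
$$

The amplitude and $S$ are real and independent of $\hbar$, and (6) holds for every $\hbar$. Hence its three terms vanish separately, and (12) is an exact wave.

We next prove completeness. The manifold $\mathbb R\times M$ is globally hyperbolic, so a smooth solution of (5) is determined by its Cauchy data at $x=0$ and depends continuously on them [16]. Every continuous linear functional on the space of smooth solutions therefore has the form

$$
T(\psi)=T_0\left(\psi|_{x=0}\right)+T_1\left(\partial_x\psi|_{x=0}\right), \tag{13}
$$

with compactly supported distributions $T_0,T_1$ on $M$. Suppose that $T$ annihilates all the waves (12). By the Hahn-Banach theorem, it suffices to show that $T_0=T_1=0$.

Fix $g,u,v,\chi$. For an arbitrary smooth $f(x,h)$, use (13) to define $\tau(f)=T(e^{\rho\cdot H}\chi f)$. Then $\tau$ is a distribution with compact support in the quadrant $U,V>0$, and its transform

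$$
\hat\tau(\zeta_1,\zeta_2)=\tau\left(e^{i(\zeta_1U+\zeta_2V)}\right)
$$

is entire. It vanishes at $(\alpha/2\hbar,\,-k/2\hbar\alpha)$ for real $\alpha\neq0$, and hence for complex $\alpha\ne0$. Replacing $u$ by $-u$ gives the same statement with $\zeta_1$ and $\zeta_2$ exchanged.

Thus, for each value of $k$, $\hat\tau$ vanishes on all complex zeros of $P=4\hbar^2\zeta_1\zeta_2+k$. Since $P$ has no repeated factor, $\hat\tau/P$ is entire. By Theorem 7.3.2 of Ref. [17], it follows that $\tau=(4\hbar^2\partial_U\partial_V-k)\tau_1$, where $\tau_1$ is supported in the convex hull of the support of $\tau$. The quadrant is convex, so $\tau$ annihilates every smooth solution of (11).

Apply this to the solutions $f=e^{i\nu h}q(x)$, with $\nu$ real and $(q,q')$ equal to $(1,0)$ or $(0,1)$ at $x=0$. We find

$$
T_j\left(e^{\rho\cdot H}\chi(y)\,e^{i\nu h}\right)=0,\qquad j=0,1 . \tag{14}
$$

Let $\tilde T_j(\lambda)=T_j(e^{(\rho+i\lambda)\cdot H(g\varphi)})$, which is an entire function of $\lambda$. If $\delta=0$, we take $\chi=1$, and (14) says that $\tilde T_j$ vanishes for all real $\lambda$.

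If $\delta\neq0$, we combine two real solutions $\chi$ into $e^{i\omega y}$, with $\omega^2=\delta$. Then $\tilde T_j(\nu u+\omega v)=0$. Rotate the pair $(u,v)$ through an angle $\theta$ in its own plane. The resulting identity holds for real $(\nu,\theta)$, and so for complex $(\nu,\theta)$ by analyticity. The map $(\nu,\theta)\mapsto\nu u+\omega v$ has Jacobian $\nu$, so its image contains an open subset of the complexified plane. Hence $\tilde T_j$ vanishes on that plane. Every real $\lambda$ lies in such a plane.

In both cases $\tilde T_j(\lambda)=0$ for all real $\lambda$ and all $g$. Fact 3 gives $T_j=0$, which proves completeness.

## IV. Classical solutions without the WKB approximation

Consider any rolling solution. By fact 2 we may assume, after an isometry, that $\varphi(t)=e^{ptu}o$ with $p\neq0$. We are still free to change the signs of $p$ and $u$ together, and we do so if necessary to ensure $p\neq\dot x(0)$. Put $x_0=x(0)$, and choose in (12)

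$$
g=1,\qquad \alpha=e^{-x_0}\left(p-\dot x(0)\right),\qquad\chi(0)=1 . \tag{15}
$$

The constraint $p^2-\dot x(0)^2=ke^{2x_0}$ gives $ke^{x_0}/\alpha=p+\dot x(0)$. At the initial point, where $h=0$, we therefore have

$$
\partial_xS=-\dot x(0),\qquad \partial_hS=p,\qquad \nabla S=pu=\dot\varphi(0).
$$

Since $S$ solves the Hamilton-Jacobi equation everywhere, the classical flow preserves the graph of $dS$. Hence (7) holds along the whole solution. On it $y=0$, so $W=e^{\rho\cdot H}>0$. The wave guides the solution, and the sufficiency of (9) is proved.

The trajectory can be read off from the phase. We have $\partial_xS=\partial_h^2S=S$, so (7) implies that $\partial_hS$ is constant. Thus

$$
h=pt,\qquad A^{d-1}=\frac{2p}{\alpha e^{pt}+k\alpha^{-1}e^{-pt}} . \tag{16}
$$

After a shift of $t$, $A^{d-1}$ equals $|p|/\cosh pt$ for $k=1$, a pure exponential for $k=0$, and $|p/\sinh pt|$ for $k=-1$. These are the known classical solutions [2]. Here they are Bohmian trajectories over their entire range, including the approach to the singularity and the turning point of the closed universe.

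For $\mu\le|\rho|^2$ we may take $\chi>0$, and the wave has no nodes. For $\mu>|\rho|^2$ its nodes are hypersurfaces of constant $y$. No trajectory crosses them, because $\nabla y\cdot\nabla h=0$.

## V. Obstructions

Two cases remain. In neither do we assume a special form for $W$ or $S$.

**1. Noncompact target of rank one, with $\delta=\mu-|\rho|^2\neq0$.**

We prove a local statement: no exact wave has a point $X_0$ at which $W\neq0$ and $\nabla S\neq0$. The idea is to rebuild such a wave, to leading order, as a superposition of the waves (12) for the ordering $|\rho|^2$. The next order would have to grow linearly in $t$, and we show that it cannot.

Suppose that such a wave and point exist. As in Sec. IV, we may write the trajectory through $X_0$ as $X(t)=(x(t),e^{ptu}o)$, with $x(t)$ given by (16) for some $\alpha_0\neq0$.

In rank one with $n\geq2$, $K$ acts transitively on the unit sphere of $T_oM$. Choose a smooth family $\kappa(\theta)\in K$, with $\theta\in\mathbb R^{n-1}$ and $\kappa(0)=1$, such that $\theta\mapsto\kappa(\theta)u$ is a local chart of that sphere. For $M=\mathbb R$ there is no $\theta$.

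Let $a=(\alpha,\theta)$ and $a_0=(\alpha_0,0)$. Denote by $W_a,S_a$ the amplitude and phase (12) with $g=\kappa(\theta)^{-1}$ and $\chi=1$. They are built from $h_\theta=u\cdot H(\kappa(\theta)^{-1}\varphi)$, and they satisfy (8) with $\mu$ replaced by $|\rho|^2$.

At $X_0$ we have $dS_{a_0}=dS$ and $\nabla h_\theta=\kappa(\theta)u$. Also $\partial_\alpha\partial_xS_a=p/\alpha_0\neq0$ at $a_0$. So $a\mapsto dS_a(X_0)$ is a local chart of the constraint surface (4) in the cotangent space at $X_0$.

Take a hypersurface $\Sigma$ through $X_0$, transverse to the trajectory, with coordinates $z$. Covectors tangent to the constraint surface annihilate the velocity, so they are determined by their restriction to $\Sigma$. The $n\times n$ matrix $C=\partial_a\partial_zS_a(z)$ is therefore invertible. For $z\in\Sigma$ near $X_0$ there is then a unique $a(z)$ near $a_0$ with $dS_{a(z)}(z)=dS(z)$.

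With an auxiliary parameter $\epsilon>0$, define

$$
J(X)=\frac1{(2\pi\epsilon)^n}\int W_a(X)\,m(z)\,\beta(a,z)\,e^{i\Theta/\epsilon}\,da\,dz,\qquad \Theta=S_a(X)-S_a(z)+S(z). \tag{17}
$$

Here $\beta$ is a cutoff with small support, equal to one near $(a_0,X_0)$, and $m$ will be chosen below. Being a superposition of waves (12), $J$ solves (5) with $\hbar$ replaced by $\epsilon$ and $\mu$ by $|\rho|^2$.

For $X=X_0$, the phase $\Theta$ is stationary at $(a,z)=(a_0,X_0)$. Its Hessian there has a vanishing $aa$ block and mixed block $-C$, so it is nondegenerate with signature zero. For $X$ near $X_0$ there is consequently a single critical point in the support of $\beta$.

This point is $(a(z),z)$, where $z$ is the intersection of $\Sigma$ with the trajectory of $S$ through $X$. Indeed, $S$ and $S_{a(z)}$ have the same differential at $z$, and hence along that whole trajectory. Differentiating the Hamilton-Jacobi equation with respect to $a$ shows that $\partial_aS_a$ is constant along it. These two facts give $\partial_z\Theta=\partial_a\Theta=0$ and $\Theta=S(X)$.

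The method of stationary phase ([17], Sec. 7.7) now gives

$$
J=e^{iS/\epsilon}\left(J_0+\epsilon J_1+O(\epsilon^2)\right),
$$

where the expansion in parentheses may be differentiated in $X$. On $\Sigma$ the leading term is $J_0=W_{a(z)}m/|\det C|$. We choose $m$ so that $J_0=W$ on $\Sigma$. In particular $m(X_0)\neq0$.

Insert the expansion in (6), with $\epsilon$ and $|\rho|^2$ in place of $\hbar$ and $\mu$. At order $\epsilon$, $J_0$ obeys the same transport equation as $W$, so $J_0=W$ near $X_0$. At order $\epsilon^2$,

$$
(\Box-|\rho|^2)W+i\left(2\langle dS,dJ_1\rangle+J_1\Box S\right)=0 .
$$

By (8), the first term equals $\delta W$. Since $\langle dS,d\,\cdot\,\rangle=-d/dt$ along a trajectory, we obtain

$$
\frac{J_1}{J_0}\big(X(t)\big)=\text{const}+\frac{\delta}{2i}\,t . \tag{18}
$$

We now compute this ratio in a second way. Let $\mathcal E$ be the field of quotients of finite sums $\sum_jc_je^{\lambda_jt}$, with complex $c_j$ and real $\lambda_j$. Along $X(t)$ the critical point stays at $(a_0,X_0)$. By the stationary phase formula, $J_1/J_0$ is a polynomial with constant coefficients in the following quantities, all evaluated at that point:

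- the entries of the inverse Hessian of $\Theta$;
- the third and fourth derivatives of $\Theta$ in $(a,z)$;
- the first and second derivatives of $\ln|W_am|$ in $(a,z)$.

By (12), these depend on $t$ only rationally through $e^{x(t)}$, $e^{\pm pt}$ and the $\theta$-derivatives of positive order of $h_\theta(e^{ptu}o)$. The function $e^{x(t)}$ belongs to $\mathcal E$ by (16).

For the derivatives of $h_\theta$, let $\Lambda$ be the highest restricted root. Let $Z$ be a unit vector in its root space, for the standard $K$-invariant scalar product on the Lie algebra. Since $\mathsf N$ fixes $Z$, the Iwasawa decomposition gives $\|\mathrm{Ad}(g^{-1})Z\|=e^{-\Lambda\cdot H(go)}$. In rank one this yields

$$
h_\theta(e^{ptu}o)=-\frac{1}{2\Lambda\cdot u}\,\ln\left\|e^{-pt\,\mathrm{ad}\,u}\,\mathrm{Ad}(\kappa(\theta))Z\right\|^2 . \tag{19}
$$

The operator $\mathrm{ad}\,u$ is symmetric. The squared norm is therefore a finite sum of real exponentials of $t$, with fixed exponents and with coefficients smooth in $\theta$. Every $\theta$-derivative of positive order of its logarithm lies in $\mathcal E$.

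We conclude that $J_1/J_0\in\mathcal E$. Because $\delta\neq0$, Eq. (18) then gives $tE_1(t)=E_2(t)$ on an interval, for exponential sums $E_1\neq0$ and $E_2$. This is impossible, since the functions $e^{\lambda t}$ and $te^{\lambda t}$ are linearly independent. The assumed exact wave does not exist.

**2. Target with a compact factor.**

Take a solution whose velocity has a nonzero component along the compact factor. That factor has positive Ricci curvature and its curvature tensor is parallel. The Jacobi operator along the geodesic thus has a constant positive eigenvalue. The solution covers an infinite length of the geodesic, as (16) shows, so it meets infinitely many conjugate points.

Suppose that a solution $S$ of the Hamilton-Jacobi equation generates this trajectory and is smooth on a neighbourhood of it. The tangent planes to the graph of $dS$ are Lagrangian, are carried into one another by the linearized flow, and are always transverse to the vertical. Their Maslov index relative to the vertical is zero on every time interval. The indices of two Lagrangian planes carried by the same linear flow differ by at most a constant depending only on the dimension [18]. So the initially vertical plane also has bounded index.

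That plane splits into an $x$ part and an $M$ part. The $x$ part obeys $\ddot q+2ke^{2x}q=0$. One solution is $\dot x$, which has at most one zero, so by Sturm's theorem every nontrivial solution has at most two. The $M$ part counts the conjugate points, all with the same sign, and its index is unbounded. This contradiction completes the proof of the theorem.

## VI. String models and S-branes

For the model (3) with $F=0$, orthonormal coordinates on $M$ are $\varphi_1=(2\phi+3\sigma)/\sqrt3$ and $\varphi_2=\sqrt2\,\sigma$. The units of Ref. [7] correspond to $\hbar=1/6$. Let $(h,y)$ be any rotation of $(\varphi_1,\varphi_2)$. Then (12) becomes

$$
\Psi=A^{\frac{1-B}{2}}\cos\!\left[\tfrac{B-1}{4}(y-y_0)\right]\exp\!\left[3iA^2\left(\alpha e^{h}-\frac k\alpha e^{-h}\right)\right]. \tag{20}
$$

For every $B$ and $k$, this one family solves the WDW equation and guides all the rolling solutions. With a single scalar, by contrast, the theorem allows only $B=1$.

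Separated Bessel modes are superpositions of (20). For $k=1$ and $\alpha=e^{-c}$, a standard integral representation gives

$$
\int_{-\infty}^{\infty}e^{i\nu c}\,e^{6iA^2\sinh(h-c)}\,dc=2e^{\pi\nu/2}K_{i\nu}(6A^2)\,e^{i\nu h}.
$$

The decaying function $K$, which Ref. [7] selects by a postulate, appears here as a Fourier component of exactly classical waves.

In the flat universe the flux can also be restored. Take $F>0$ and $w=\tfrac12(3x+\Phi+6\sigma)$, so that $\langle dw,dw\rangle=-3$. In (4), (5) and (8), the term $ke^{2x}$ is replaced by $-F^2e^{2w}/12$. Choose affine functions $\eta,y$ of $(x,\varphi_1,\varphi_2)$ such that $dw,d\eta,dy$ are orthogonal, $\langle d\eta,d\eta\rangle=3$ and $\langle dy,dy\rangle=-1$. Set

$$
S=\frac F6\,e^{w}\sinh\eta,\qquad W=\cos\!\left[\tfrac{B-1}{4}\,y\right]. \tag{21}
$$

Then $\langle dS,dS\rangle=F^2e^{2w}/12$, $\Box S=0$, $\langle dS,dW\rangle=0$ and $\Box W=\mu W$. So (21) is an exact wave.

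It remains to match an arbitrary initial momentum $\Pi_w\,dw+\Pi_\perp$, with $\Pi_\perp$ orthogonal to $dw$. The constraint gives $\langle\Pi_\perp,\Pi_\perp\rangle=3\Pi_w^2+F^2e^{2w}/12>0$. We take $d\eta$ to be a positive multiple of $\Pi_\perp$, and fix the additive constants by requiring $\tfrac F6e^w\sinh\eta=\Pi_w$ and $y=0$ at the initial point. Every flat solution with flux is therefore guided by one of the waves (21).

We turn to the S-branes. Consider solutions of ten- or eleven-dimensional maximal supergravity with maximally symmetric transverse slices and with fields invariant under worldvolume translations. They reduce to (1) and (2) [2]. For $3\le D\le9$ the target is the coset $E_{11-D(11-D)}/K$, running from $GL(2,\mathbb R)/SO(2)$ to $E_{8(8)}/SO(16)$. It has no compact factor, and its rank is $11-D\geq2$.

Hence all these S-branes are exact Bohmian trajectories of the waves (12), for every value of $\mu$ and with no intersection rule imposed on the charges. This carries out the extension proposed in Ref. [7]. The axionic form potentials are configuration variables here, so the waves need not be charge eigenstates. The same conclusion holds for the 38 NS-NS scalars of the compactification on $T^6$ without flux, whose target has rank seven.

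Truncations of rank one behave differently. For a real hyperbolic space of radius $\ell$,

$$
|\rho|^2=\frac{(n-1)^2}{4\ell^2}=-\frac{n-1}{4n}\,\mathcal R_M .
$$

Condition (9) then selects the value of $\mu$ given by the conformally covariant ordering [19]. For example, the four-dimensional axion-dilaton system has $\ell^2=1/3$ and $|\rho|^2=3/4$. With $\xi=0$, its rolling solutions are guided by exact waves only for $B=1\pm2\sqrt3$.

## VII. Final remarks

In Ref. [7] the exact quantum solution and the classical trajectories came from two different wave functions. We have shown that one elementary family provides both, for every symmetric target without compact factor that satisfies (9). This family generates all smooth solutions of the WDW equation. For every other symmetric target or value of $\mu$, some rolling solution is not guided by any exact wave.

The restriction to rolling solutions in the first obstruction is necessary. For $k=-1$ and any $\mu$, take $S=e^x$ and $W=e^{-x/2}f(\varphi)$ with $(\Delta+\mu-\tfrac14)f=0$. This pair satisfies (8) and guides the Milne universe with frozen scalars.

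Like plane waves, the functions (12) are not normalizable, and their superpositions generally have a nonzero quantum potential. We have worked on the covering moduli space, without dividing by a discrete duality group. We have not treated the model (3) when $F$ and $k$ are both nonzero.
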